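\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\Mg}{\mathcal{M}_{g,\mathbb{F}_p}}
\newcommand{\Dg}{\mathcal{M}^{\mathrm{Zzz...}}_{g,\mathbb{F}_p}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfn}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Counting dormant indigenous bundles]{Counting dormant indigenous bundles \\ by Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of dormant indigenous bundles on a general curve of characteristic $p$ is given by a trigonometric formula, conjectured by Joshi and proved by Wakabayashi. We give a short elementary proof, valid for every odd $p$ and every genus $g>1$. On a smoothing of a totally degenerate curve, we make the $p$-curvature vanish at one point near each node by Hensel's lemma. Two computations with polynomials in one variable then decide whether it vanishes everywhere.
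\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $p$ be an odd prime, $\Mg$ the moduli stack of smooth proper curves of genus $g>1$ in characteristic $p$, and
\[ \Dg \longrightarrow \Mg \]
the morphism whose fiber over a curve is the scheme of dormant indigenous bundles on it. Mochizuki showed that this morphism is finite and flat (cf.\ \cite{M2}, Chap.\,II, Theorem 2.8), so one may speak of its degree. We shall compute its generic fiber directly and obtain the following theorem.

\begin{intthm}[= Corollary \ref{main}]
For every odd prime $p$ and every $g>1$,
\[ \deg_{\Mg}(\Dg)=\frac{p^{g-1}}{2^{2g-1}}\sum_{\theta=1}^{p-1}\frac{1}{\sin^{2g-2}(\pi\theta/p)}. \]
\end{intthm}

Indigenous bundles go back to Gunning \cite{Gu}. Locally, such a bundle is a differential equation $y''=qy$, and it is {\it dormant} when this equation has a full set of solutions. For $g=2$ their number is $(p^3-p)/24$ (cf.\ \cite{M2}, \cite{LP}, \cite{O2}). The general formula was conjectured by Joshi \cite{Jo} and proved, for $p>2(g-1)$, by Wakabayashi \cite{W1}. His proof passes to a Quot-scheme as in \cite{JP}, lifts it to characteristic zero with the help of Mochizuki's generic \'etaleness theorem, and applies Holla's case \cite{Ho} of the Vafa--Intriligator formula. The bound on $p$ is known to be removable (cf.\ \cite{W2}, Introduction).

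A second route is by degeneration. Mochizuki extended the moduli stack over stable curves, proved it finite, and proved it \'etale over the totally degenerate curves. There its points are certain numberings of the edges of a trivalent graph (cf.\ \cite{M2}; \cite{LO}, Theorem 3.9; \cite{W2}, Chap.\,7), and these can be counted by Verlinde's fusion rules (cf.\ \cite{Za}; \cite{Zh}, \S\,3). The counting is elementary. The difficulty of this route lies in the passage between singular and smooth curves, which rests on the deformation theory of logarithmic connections with vanishing $p$-curvature.

We borrow Mochizuki's degeneration and replace that theory by a direct argument. The $p$-curvature is determined by a single $(p-1)$-fold differential $\psi$, which satisfies a linear differential equation. Instead of solving $\psi=0$, we ask only that $\psi$ vanish along one section through each node. In suitable coordinates these $3g-3$ conditions are deformations of
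\[ z_e^{(p-1)/2}=1 \qquad (e \text{ a node}), \]
and Hensel's lemma solves them. The solutions correspond to all numberings of the nodes by $1,\dots,(p-1)/2$. If $\psi\ne0$ for one of them, then the leading term of $\psi$ along the special fiber solves the same linear equation and vanishes at the nodes. For an admissible numbering, a count of zeros shows that this is impossible.

This argument (Proposition \ref{lift}, with Lemma \ref{vanish}) is the contribution of the paper. It gives finiteness, reducedness and the number of points of the generic fiber together. The remaining steps are known in substance and are credited where they occur. We include their proofs, so that only the standard facts of \S\,1, the uniqueness of the Hodge section, and the universal deformation of a stable curve are quoted.

\section{Preliminaries}

\subsection{}\label{adm}
Write $p=2m+1$ and $I:=\{1,\dots,m\}$, and let $k$ be an algebraic closure of $\mathbb{F}_p$. The roots of $z^m-1$ in $k$ are simple, and they are the squares $a^2$ with $a\in I$. We call a triple $(a,b,c)\in I^3$ {\it admissible} if
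\[ a+b+c>m,\qquad b+c-a\le m,\qquad c+a-b\le m,\qquad a+b-c\le m. \]

\subsection{}
Below, $X/S$ is either a stable curve of genus $g$ over an $\mathbb{F}_p$-scheme, with dualizing sheaf $\omega$, or the {\it three-pointed line}, i.e., $\mathbb{P}^1_k$ with $\omega:=\Omega(0+1+\infty)$. The smooth unmarked locus $X^\circ$ is schematically dense in $X$, so identities may be checked on it.

A {\it frame} is a generator $\partial$ of $\omega^{-1}$ over an open subset. It acts on functions as a derivation, and we write $f':=\partial f$. A section $\varphi$ of $\omega^{\otimes n}$ is the same as a collection of functions $\varphi_\partial$, compatible with restriction, such that $\varphi_{u\partial}=u^n\varphi_\partial$ for all units $u$.

\subsection{}
Every frame satisfies $\partial^p=h_\partial\,\partial$ for a unique regular function $h_\partial$. This is clear on $X^\circ$. \'Etale locally at a node $xy=\tau$, or at a marked point $x=0$, we have $\partial=u\partial_0$ with $u$ a unit and $\partial_0=x\partial_x-y\partial_y$, or $\partial_0=x\partial_x$. Since $\partial_0^p=\partial_0$, Hochschild's formula $(u\partial_0)^p=u^p\partial_0^p+(u\partial_0)^{p-1}(u)\,\partial_0$ (cf.\ \cite{Ma}, Theorem 25.5) gives $h_\partial=u^{p-1}+u^{-1}\partial^{p-1}(u)$.

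Let $S=\Spec k$, and let $e$ be a node or a marked point. We call $\partial$ {\it normalized} at $e$ if $u(e)=\pm1$, i.e., if the dual differential has residue $\pm1$ there. In that case
\begin{equation}\label{node}
h_\partial(e)=1,\qquad f'(e)=0\quad\text{for every $f$ regular at $e$}.
\end{equation}

\subsection{}\label{pcurv}
For a traceless $2\times2$ matrix of functions $A$, the $p$-curvature of $\partial+A$ is
\[ \Psi:=(\partial+A)^p-h_\partial\,(\partial+A). \]
It is a traceless matrix of functions which commutes with $\partial+A$, and for a fixed connection it is $p$-linear in $\partial$. Over the field $k(x)$, Cartier's theorem says that $\Psi=0$ if and only if the kernel of $\partial+A$ has dimension $2$ over $k(x^p)$. For these facts, see \cite{Ka}, \S\,5.

\subsection{}\label{coh}
Let $X$ be a stable curve over a noetherian local ring $R$, and let $n\ge2$. Then $H^1(X,\omega^{\otimes n})=0$, and $H^0(X,\omega^{\otimes n})$ is free of rank $(2n-1)(g-1)$ and commutes with base change (cf.\ \cite{DM}, Theorem 1.2).

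\section{Indigenous bundles}

This section recalls the classical description of indigenous bundles by second order equations (cf.\ \cite{Gu}; \cite{M1}, Chap.\,I).

\begin{defi}\leavevmode
\begin{itemize}
\item[(i)] An {\it indigenous bundle} on a smooth proper curve $X/S$ of genus $g$ is a $\mathrm{PGL}_2$-torsor with an $S$-connection whose $\mathbb{P}^1$-bundle has a section with nowhere vanishing covariant derivative. This {\it Hodge section} is unique (cf.\ \cite{M1}, Chap.\,I, Proposition 2.4). The bundle is {\it dormant} if its $p$-curvature is zero.
\item[(ii)] For any $X/S$ as in \S\,1, a {\it projective connection} $q$ is a collection of regular functions $q_\partial$, one for each frame and compatible with restriction, such that
\begin{equation}\label{rule}
q_{u\partial}=u^2q_\partial-\tfrac12uu''+\tfrac14(u')^2 .
\end{equation}
\end{itemize}
\end{defi}

To explain this rule, put
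\[ A(q):=\begin{pmatrix}0&1\\ q&0\end{pmatrix},\qquad G_u:=\begin{pmatrix}1&0\\ u'/2&u\end{pmatrix}. \]
Multiplying out, one finds that \eqref{rule} is equivalent to
\begin{equation}\label{gauge}
G_u\circ u\bigl(\partial+A(q_\partial)\bigr)\circ G_u^{-1}=u\partial+A(q_{u\partial})-\tfrac12u'\cdot\mathrm{id}.
\end{equation}
The scalar term disappears in $\mathfrak{pgl}_2\cong\mathfrak{sl}_2$. Also $G_{vu}=G_vG_u$, where $G_v$ is formed with the frame $u\partial$. Hence \eqref{rule} is transitive, so on the domain of one frame the function $q_\partial$ may be chosen freely. It follows that {\it the sheaf of projective connections is a torsor under $\omega^{\otimes2}$}.

\begin{prop}\label{dict}
On a smooth proper curve $X/S$ of genus $g$, projective connections correspond bijectively, and functorially in $S$, to isomorphism classes of indigenous bundles. The bundle attached to $q$ is locally $\partial+A(q_\partial)$.
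\end{prop}

\begin{proof}
By \eqref{gauge}, the matrices $G_u$ glue the connections $\partial+A(q_\partial)$ to a connection on a $\mathrm{PGL}_2$-torsor. They preserve the line spanned by $\binom01$, which gives a Hodge section.

Conversely, given an indigenous bundle and a frame, choose a local trivialization in which the Hodge section is this line. The connection is then $\partial+\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&-\alpha\end{smallmatrix}\right)$ with $\beta$ a unit. We may still change the trivialization by a matrix $\left(\begin{smallmatrix}1&0\\ v&u\end{smallmatrix}\right)$. Exactly one choice of $u$ achieves $\beta=1$, and then exactly one choice of $v$ achieves $\alpha=0$. This defines $q_\partial$, and \eqref{rule} follows from uniqueness and \eqref{gauge}. The two constructions are mutually inverse.
\end{proof}

\section{Dormant indigenous bundles}

Next, we express dormancy by one scalar equation. For a projective connection $q$, let $\Psi_\partial$ be the $p$-curvature of $\partial+A(q_\partial)$, and let $\psi_\partial$ be its upper right entry. Set
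\[ L_\partial f:=f'''-4q_\partial f'-2q_\partial'f . \]
This is the symmetric square of $\partial^2-q_\partial$. Its relation to the $p$-curvature is well known (cf.\ \cite{vdP}; \cite{BS}, \S\,5).

\begin{prop}\label{psi}\leavevmode
\begin{itemize}
\item[(i)] The functions $\psi_\partial$ define a section $\psi(q)$ of $\omega^{\otimes(p-1)}$.
\item[(ii)] We have $L_\partial\psi_\partial=0$. Moreover, $\Psi_\partial=0$ if and only if $\psi_\partial=0$.
\item[(iii)] We have
\[ \psi_\partial=q_\partial^m-h_\partial+Q(q_\partial,q_\partial',q_\partial'',\dots), \]
where $Q$ is a polynomial over $\mathbb{F}_p$, each of whose monomials has degree less than $m$ and contains one of $q_\partial',q_\partial'',\dots$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{gauge} and $p$-linearity, $\Psi_{u\partial}=u^pG_u\Psi_\partial G_u^{-1}$. The upper right entries give $\psi_{u\partial}=u^{p-1}\psi_\partial$, which is (i).

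From now on we drop the index $\partial$. Write $\Psi=\left(\begin{smallmatrix}\alpha&\psi\\ \gamma&-\alpha\end{smallmatrix}\right)$ and $A=A(q)$. The relation $\Psi'+[A,\Psi]=0$ reads
\[ \alpha=\tfrac12\psi',\qquad \gamma=q\psi-\alpha',\qquad \gamma'+2q\alpha=0 . \]
The first two equations recover $\Psi$ from $\psi$, and the third becomes $L\psi=0$. This proves (ii).

Applying $\Psi$ to constant vectors gives $\Psi=A_p-hA$, where $A_1=A$ and $A_{n+1}=A_n'+AA_n$. Give the $i$-th derivative of $q$ weight $i+2$. By induction, the entries of $A_n$ are homogeneous of weights $\left(\begin{smallmatrix}n&n-1\\ n+1&n\end{smallmatrix}\right)$. So the upper right entry of $A_p$ has weight $2m$, and those of its monomials which contain a derivative have degree less than $m$. The part of $A_p$ free of derivatives is $A^p=q^mA$. This proves (iii).
\end{proof}

Thus the scheme of dormant indigenous bundles on a smooth curve is defined, in the affine space of projective connections, by the equation $\psi(q)=0$.

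\section{The three-pointed line}

In this section, $q$ is a projective connection on the three-pointed line. By \eqref{node} and \eqref{rule}, the value $q_\partial(e)$ at a marked point $e$ is the same for all frames normalized at $e$. We say that $q$ has {\it type} $(a,b,c)\in I^3$ if these values at $0,1,\infty$ are $a^2,b^2,c^2$.

We compute in the frame
\[ \partial=x(x-1)\frac{d}{dx} \]
on $\mathbb{A}^1$, and drop the index $\partial$. This frame is normalized at $0$ and $1$, while $x^{-1}\partial$ is normalized at $\infty$. Hence a section of $\omega^{\otimes(p-1)}$ is a polynomial $\varphi$ of degree at most $p-1$, and its order at $\infty$ is $p-1-\deg\varphi$. By \eqref{rule}, a projective connection of type $(a,b,c)$ is a polynomial $q$ with
\begin{equation}\label{type}
q(0)=a^2,\qquad q(1)=b^2,\qquad q=(c^2-\tfrac14)x^2+(\text{terms of lower degree}).
\end{equation}

The proof of the first lemma is modeled on the count of the zeros of a nilpotent $p$-curvature (cf.\ \cite{M1}, Chap.\,II; \cite{BW}). The point is that $\varphi$ need not be a $p$-curvature.

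\begin{lemma}\label{vanish}
Let $q$ have admissible type. If $\varphi\in H^0(\omega^{\otimes(p-1)})$ vanishes at $0,1,\infty$ and $L\varphi=0$, then $\varphi=0$.
\end{lemma}

\begin{proof}
The polynomial
\[ \delta:=(\varphi')^2-2\varphi\varphi''+4q\varphi^2 \]
satisfies $\delta'=-2\varphi\cdot L\varphi=0$, so it lies in $k[x^p]$. It vanishes at $0$ and $1$, and its degree is less than $2p$ because $\deg\varphi\le p-2$. Therefore $\delta=0$.

Suppose that $\varphi\ne0$. Let $n_0,n_1,n_\infty\in\{1,\dots,p-1\}$ be its orders at the marked points. The lowest terms of $\delta$ at $0$ and $1$ give, modulo $p$,
\[ n_0^2\equiv4a^2,\qquad n_1^2\equiv4b^2 . \]
With $N=\deg\varphi$, the highest term gives $N^2-2N(N+1)+4c^2-1\equiv0$, that is, $n_\infty^2\equiv4c^2$. At any other zero, of order $n<p$, the lowest term gives $n^2-2n(n-1)\equiv0$, so $n=2$.

The section $\varphi$ has $2m$ zeros in all, so $n_0+n_1+n_\infty$ is even and at most $2m$. Now $n_0$ is either the even number $2a$ or the odd number $p-2a$, and likewise for $n_1$ and $n_\infty$. If all three are even, then $a+b+c\le m$. Otherwise exactly two are odd, say $n_1$ and $n_\infty$. Then $2a+(p-2b)+(p-2c)\le2m$, so $b+c-a>m$. Both cases contradict admissibility.
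\end{proof}

The second lemma is one half of Ihara's criterion for a hypergeometric equation to have a full set of solutions (cf.\ \cite{Ih}). We give the usual proof.

\begin{lemma}\label{ihara}
If $q$ has type $(a,b,c)$ and $\psi(q)=0$, then $(a,b,c)$ is admissible.
\end{lemma}

\begin{proof}
After permuting the marked points, we may assume that $c\le a,b$. Then $b+c-a\le m$ and $c+a-b\le m$ hold automatically. The integers $d_\pm:=m-a+b\pm c$ satisfy $0\le d_-<d_+\le p-1$, and the two remaining inequalities say that
\begin{equation}\label{between}
d_-<p-2a\le d_+ .
\end{equation}

The substitution $y=x^a(x-1)^{-b}w$ turns $y''=qy$ into $Dw=0$, where $D:=(\partial+(a-b)x-a)^2-q$. By Proposition \ref{psi} (ii) and \S\,\ref{pcurv}, the kernel of $D$ on $k(x)$ has dimension $2$ over $k(x^p)$.

By \eqref{type}, $x^{-j}D(x^j)$ is a polynomial of degree at most $2$ with value $(j+a)^2-a^2$ at $0$, value $0$ at $1$, and $x^2$-coefficient $(j+a-b+\frac12)^2-c^2$. Since $\frac12=-m$ in $k$, this means that
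\[ D(x^j)=x(x-1)\bigl[(j-d_-)(j-d_+)\,x^j-j(j+2a)\,x^{j-1}\bigr]. \]
For $w=\sum_{j=0}^{p-1}w_jx^j$ with $w_j\in k(x^p)$, and with $w_p:=0$, the equation $Dw=0$ thus becomes
\[ (j-d_-)(j-d_+)\,w_j=(j+1)(j+1+2a)\,w_{j+1}\qquad(0\le j\le p-1). \]
Descending from $j=p-1$, we get $w_j=0$ for $j>d_+$. The $w_j$ with $j<d_-$ are determined by $w_{d_-}$. If \eqref{between} fails, the coefficient on the right is nonzero for $d_-\le j<d_+$, and ascending from $j=d_-$ we get $w_j=0$ for $d_-<j\le d_+$. The kernel then has dimension at most $1$, a contradiction.
\end{proof}

\section{Computation via Hensel's lemma}

We now turn to curves of genus $g$. Let $\Gamma$ be a connected trivalent graph without loops, with $2g-2$ vertices and a set $E$ of $3g-3$ edges. A {\it numbering} is a map $\mathbf{a}=(a_e):E\to I$. It is {\it admissible} if the three numbers at each vertex form an admissible triple.

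Gluing three-pointed lines according to $\Gamma$ gives a stable curve $X_0$ of genus $g$ over $k$, whose set of nodes is $E$. Its dualizing sheaf restricts to the sheaf $\omega$ of each line. The universal deformation of $X_0$ is a stable curve over $k[[\tau_e:e\in E]]$, given formally at the node $e$ by $xy=\tau_e$ (cf.\ \cite{DM}, \S\,1). Putting $\tau_e=t_e^2$, we obtain a stable curve $X$ over
\[ R:=k[[t_e:e\in E]]. \]
Let $\mfn$ be the maximal ideal of $R$ and $K$ its fraction field. The curve $X_K$ is smooth and lies over the generic point of $\Mg$. The equations $x=y=t_e$ define a section $s_e:\Spec R\to X$ passing through the node $e$.

\begin{prop}\label{lift}
The $R$-scheme $Z$ of projective connections $q$ on $X$ with $\psi(q)=0$ is a disjoint union of copies of $\Spec R$, one for each admissible numbering of $\Gamma$.
\end{prop}

\begin{proof}
For each $e$, choose a frame $\partial_e$ on $X$ near $e$ whose restriction to $X_0$ is normalized at $e$.

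{\it Step 1: coordinates.} By \S\,\ref{coh} and \S\,2, the projective connections on $X$ and its base changes form an affine space over $R$, modeled on $H^0(X,\omega^{\otimes2})$. A section of $\omega^{\otimes2}$ on $X_0$ which vanishes at all nodes is zero, because $\omega^{\otimes2}$ has degree $2$ on each line. So evaluation at the nodes, $H^0(X_0,\omega^{\otimes2})\to k^E$, is injective, and it is bijective by dimension. By Nakayama's lemma, the functions
\[ z_e:=s_e^*(q_{\partial_e})\qquad(e\in E) \]
are affine coordinates on the space of projective connections.

{\it Step 2: one equation for each node.} Put $F_e:=s_e^*(\psi_{\partial_e})\in R[z]$, and let $Y$ be the scheme defined by all the $F_e$. It contains $Z$ as a closed subscheme. The pull-back by $s_e$ of any derivative of $q_{\partial_e}$ has degree at most $1$ in $z$. Hence Proposition \ref{psi} (iii) and \eqref{node} give
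\[ F_e=z_e^m+(\text{terms of total degree}<m),\qquad F_e\equiv z_e^m-1\pmod{\mfn}. \]
By the first formula, the monomials with all exponents less than $m$ span $\mcO(Y)$, so $Y$ is finite over $R$. By the second, its closed fiber consists of the reduced points $(a_e^2)_{e\in E}$, one for each numbering $\mathbf{a}$. As $R$ is complete, $\mcO(Y)$ is a product of local rings indexed by these points, and each factor is a quotient of $R$ by Nakayama's lemma. The Jacobian matrix of $(F_e)$ is invertible at each point, so each point lifts to $R$ by Hensel's lemma. Therefore
\[ Y=\coprod_{\mathbf{a}}Y_{\mathbf{a}},\qquad Y_{\mathbf{a}}\cong\Spec R. \]
Fix $\mathbf{a}$, let $q$ be the projective connection on $X$ given by $Y_{\mathbf{a}}$, and put $\psi:=\psi(q)$. On each line of $X_0$, the type of $q$ is the triple of numbers at the corresponding vertex.

{\it Step 3: inadmissible numberings.} If $\mathbf{a}$ is not admissible, then $\psi|_{X_0}\ne0$ by Lemma \ref{ihara}. The closed subscheme $Z\cap Y_{\mathbf{a}}$ of $\Spec R$ then misses the closed point, so it is empty.

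{\it Step 4: admissible numberings.} Let $\mathbf{a}$ be admissible. We must show that $\psi=0$. If not, take the largest $r\ge0$ with $\psi\in\mfn^rH^0(X,\omega^{\otimes(p-1)})$ and write
\[ \psi=\sum_{|\nu|=r}t^\nu\varphi_\nu,\qquad\varphi_\nu\in H^0(X,\omega^{\otimes(p-1)}). \]
By \S\,\ref{coh}, some $\varphi_\nu$ has nonzero restriction to $X_0$.

The monomials $t^\nu$ form a basis of $\mfn^r/\mfn^{r+1}$. So in a flat $R$-module $M$, a relation $\sum t^\nu f_\nu=0$ forces every $f_\nu$ to lie in $\mfn M$. We apply this to the $R$-linear equations
\[ s_e^*(\psi_{\partial_e})=0\quad\text{in }R,\qquad L_\partial\psi_\partial=0\quad\text{in }\mcO_X(U), \]
where $\partial$ is any frame on an affine open $U\subseteq X$. Since frames on $X_0$ lift locally to $X$, we find that every $\varphi_\nu|_{X_0}$ vanishes at all nodes and is killed by $L$ on every line. By Lemma \ref{vanish}, every $\varphi_\nu|_{X_0}$ is zero, a contradiction. Hence $Y_{\mathbf{a}}\subseteq Z$.
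\end{proof}

It remains to count the admissible numberings of one graph. Take a cycle with $2g-2$ edges and double every second edge; we call the result the {\it necklace}. For $g=2$ it consists of two vertices joined by three edges. Counting on this graph by a transfer matrix is a known device (cf.\ \cite{Zh}, \S\,3; see also \cite{Za}). With our labels the matrix can simply be inverted.

\begin{lemma}\label{count}
The number of admissible numberings of the necklace is
\[ \sum_{\theta=1}^{m}\Bigl(\frac{p}{4\sin^2(\pi\theta/p)}\Bigr)^{g-1}. \]
\end{lemma}

\begin{proof}
For $a,b\in I$, let $T_{ab}$ be the number of pairs $(c,d)\in I^2$ such that both $(a,c,d)$ and $(b,c,d)$ are admissible. Summing over the numbers on the $g-1$ undoubled edges, we see that the required number is $\Tr(T^{g-1})$.

For $a\le b$, the conditions on $(c,d)$ are
\[ m-a<c+d\le m+a,\qquad|c-d|\le m-b, \]
and any integers $c,d$ satisfying them lie in $I$. For each of the $p-2b$ values of $c-d$, exactly $a$ of the $2a$ values of $c+d$ have the same parity. So $T_{ab}=a(p-2b)$ for $a\le b$, and in general
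\[ T_{ab}=p\min(a,b)-2ab . \]
Define an operator $\Delta$ on $\mathbb{R}^m$ by
\[ (\Delta v)_a:=2v_a-v_{a-1}-v_{a+1},\qquad\text{where } v_0:=0,\quad v_{m+1}:=-v_m . \]
The sequence $v_a=p\min(a,b)-2ab$ satisfies these two boundary conditions, and $(\Delta v)_a$ equals $p$ for $a=b$ and $0$ otherwise. Thus $T=p\Delta^{-1}$. The sequences $v_a=\sin(2\pi\theta a/p)$, for $\theta\in I$, also satisfy the boundary conditions. They are eigenvectors of $\Delta$ with the $m$ distinct eigenvalues $4\sin^2(\pi\theta/p)$. The formula follows.
\end{proof}

\begin{cor}\label{main}
For every odd prime $p$ and every $g>1$, the generic fiber of $\Dg\to\Mg$ is finite and \'etale, and
\[ \deg_{\Mg}(\Dg)=\frac{p^{g-1}}{2^{2g-1}}\sum_{\theta=1}^{p-1}\frac{1}{\sin^{2g-2}(\pi\theta/p)}. \]
\end{cor}

\begin{proof}
Let $\Gamma$ be the necklace. By Propositions \ref{dict} and \ref{psi} (ii), the fiber over the generic curve $X_K$ is $Z_K$. By Proposition \ref{lift}, it is a disjoint union of copies of $\Spec K$, and Lemma \ref{count} gives their number. The summand there is invariant under $\theta\mapsto p-\theta$, so the sum over $1\le\theta\le m$ is half of the sum over $1\le\theta\le p-1$.
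\end{proof}

\section{Relation with other results}

We close with two comparisons, neither of which is used above.

\subsection{}
In terms of $\ell_e:=m-a_e\ge0$, admissibility says that the three numbers at each vertex satisfy the triangle inequalities and have sum at most $p-2$. These are the lattice points studied by Liu and Osserman \cite{LO}. Proposition \ref{lift} therefore reproves, for unpointed curves and graphs without loops, Mochizuki's combinatorial description of the degree.

Mochizuki's theorem contains more, namely flatness over the whole moduli stack of pointed stable curves and smoothness of the total space (cf.\ \cite{M2}, Chap.\,II, Theorem 2.8; see \cite{O1} for an exposition). We have not reproved these statements. Finite flatness over $\Mg$ enters only in the wording of Theorem A, where the degree of the generic fiber is called the degree of the morphism.

\subsection{}
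The proof gives the degree in the integral form
\[ \deg_{\Mg}(\Dg)=\Tr(T^{g-1}),\qquad T=\bigl(p\min(a,b)-2ab\bigr)_{1\le a,b\le m}. \]
For $g=2$ this is $\sum_{a=1}^m a(p-2a)=(p^3-p)/24$, the value found in \cite{M2}, \cite{LP} and \cite{O2}. For $p=3$ we have $T=(1)$, so the degree is $1$ in every genus. For $p=5$ we have $T=\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$, and the degrees for $g=2,3,4$ are $5,15,50$, in agreement with the polynomials listed in \cite{W1}, \S\,6.2.

\end{document}
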